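\documentclass[11pt]{article}
\usepackage[hmargin=1.2in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\operatorname{\mathbf{P}}}
\DeclareMathOperator{\Dist}{\mathbf{D}}
\DeclareMathOperator{\DICT}{DICT}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\swap}[3]{[#1{:}#2]_{#3}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Two Pivotal Voters -- a Short Proof of the\\ Quantitative Gibbard--Satterthwaite Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the quantitative Gibbard--Satterthwaite theorem of
  Isaksson, Kindler and Mossel, with a stronger conclusion. If a neutral social
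  choice function on $q\ge 4$ alternatives and $n$ voters is $\eps$-far from
  every dictator, then in at least a $3\eps n^{-3}q^{-10}$ fraction of the
  profiles some voter gains by exchanging two adjacent alternatives. The
  original bound was $10^{-4}\eps^2n^{-3}q^{-30}$, for rearrangements of four
  adjacent alternatives.

  The proof is elementary and uses no outside result, not even the classical
  Gibbard--Satterthwaite theorem. A separate short argument shows that
  submitting a uniformly random ranking is also profitable with inverse
  polynomial probability, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

A voting rule turns the preferences of individuals into one collective
decision. Since Arrow's theorem~\cite{Arrow} it has been understood that modest
demands on such a rule can be incompatible. The demand considered here is that
no voter should profit from lying.

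\paragraph{Manipulations.}
Let $L_q$ be the set of rankings of the alternatives $[q]=\{1,\dots,q\}$. A
\emph{profile} $x\in L_q^n$ lists the rankings of $n$ voters, and a
\emph{social choice function} $f\colon L_q^n\to[q]$ assigns a winner to each
profile. A \emph{dictator} is a function that depends on at most one coordinate.

\begin{definition}[Manipulation point]
  Two profiles form a \emph{manipulation pair} $(x,y)$ for $f$ if they differ in
  a single coordinate $i$, and $x_i$ ranks $f(y)$ strictly above $f(x)$. Then
  $f$ is \emph{manipulable at} $x$. If $y$ can be chosen so that $y_i$ arises
  from $x_i$ by rearranging a block of at most $r$ consecutive alternatives,
  then $x$ is an \emph{$r$-manipulation point}.
\end{definition}

Gibbard~\cite{Gib73} and Satterthwaite~\cite{Sat75} showed that a function with
three or more possible winners is either a dictator or manipulable at some
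profile.

\paragraph{Quantitative social choice.}
One profile out of $(q!)^n$ would hardly matter, so it is natural to ask how
many manipulable profiles there must be. The answer depends on how far $f$ is
from the dictators.

\begin{definition}[Distance and neutrality]
  Let $\Dist(f,\DICT)$ be the minimum of $\P(f(X)\ne g(X))$ over all dictators
  $g$, where $X\in L_q^n$ is uniform. For a permutation $\pi$ of $[q]$, let
  $\pi x$ be the result of renaming each alternative $a$ as $\pi(a)$ throughout
  $x$. The function $f$ is \emph{neutral} if $f(\pi x)=\pi(f(x))$ for all $\pi$
  and $x$.
\end{definition}

\subsection{Our results}

\begin{theorem}[main theorem]\label{thm:main}
  Let $q\ge4$, let $f\colon L_q^n\to[q]$ be neutral, and suppose that
  $\Dist(f,\DICT)\ge\eps\ge0$. Then a uniform profile $X$ satisfies
  \[
    \P(X\text{ is a $2$-manipulation point of }f)\ \ge\ \frac{3\eps}{n^3q^{10}}.
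  \]
\end{theorem}

Every $2$-manipulation point is a $4$-manipulation point, and $\eps\le1$. Thus
Theorem~\ref{thm:main} contains the main theorem of Isaksson, Kindler and
Mossel~\cite{IKM}, which states under the same hypotheses that
\[
  \P(f\text{ is manipulable at }X)\ \ge\
  \P(X\text{ is a $4$-manipulation point of }f)\ \ge\
  \frac{\eps^2}{10^4n^3q^{30}}.
\]
We also obtain bounds on the success of a lie chosen at random.

\begin{corollary}[manipulation pairs]\label{cor:pairs}
  Let $f$ be as in Theorem~\ref{thm:main}. Choose a profile $X$ and a voter $i$
  uniformly and independently, and form $Y$ by changing $X_i$. Then $(X,Y)$ is a
  manipulation pair with probability at least
  \begin{itemize}
  \item[(a)] $\eps n^{-4}q^{-11}$, if a uniformly chosen adjacent pair in $X_i$
    is exchanged;
  \item[(b)] $\eps n^{-4}q^{-12}$, if $X_i$ is replaced by an independent
    uniform ranking.
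  \end{itemize}
\end{corollary}

In the setting of (b), the bound in~\cite{IKM} has $(q!)^3$ in its denominator,
and the first open problem of that paper asks for a polynomial one.

\subsection{History and related work}

Bartholdi, Tovey and Trick~\cite{BTT} proposed computational hardness as a
defense against manipulation. Quantitative versions of the
Gibbard--Satterthwaite theorem limit this defense on random profiles. Friedgut,
Kalai, Keller and Nisan~\cite{FKKN} treated three alternatives, by a reduction
to a quantitative form of Arrow's theorem. Xia and Conitzer~\cite{XC} treated a
fixed number of alternatives under further axioms, and Dobzinski and
Procaccia~\cite{DP} treated Pareto optimal rules for two voters.

The first bound polynomial in both $n$ and $q$ for all neutral functions is that
of~\cite{IKM}. Mossel and R\'acz~\cite{MR} then removed neutrality, using reverse
hypercontractivity together with the methods of~\cite{IKM}. Their bound is
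$10^{-39}\eps^{15}n^{-67}q^{-166}$, with $\eps$ the distance from the
nonmanipulable functions, so it does not recover the bound of~\cite{IKM}. An
exposition of this area is given in~\cite{MosNotes}.

The present proof is closest to~\cite{IKM} and keeps its starting point: take
two influential voters and two disjoint pairs of alternatives, and follow
canonical paths~\cite{JS} that preserve the order of one pair or the other.
Lemmas~\ref{lem:sort} and~\ref{lem:large} below are variants of arguments
in~\cite{IKM}, and Lemma~\ref{lem:edge} is taken from there and reproved.
Grouping profiles by the voters' preferences on one pair comes from~\cite{FKKN}
and is also central in~\cite{MR}. Arguments by pivotal voters go back to
Barber\`a~\cite{Bar}, and were made quantitative for Arrow's theorem by
Mossel~\cite{MosArrow}. Finally, Lemma~\ref{lem:square} is a local form of a fact
from Gibbard's work on strategy-proof lotteries~\cite{Gib77}: the effect of an
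adjacent exchange depends on the other voters only through their order of the
exchanged pair.

\subsection{Techniques}

Call a voter \emph{pivotal} for $\{a,b\}$ if $a$ and $b$ are adjacent in her
ranking and exchanging them changes the winner. Two observations drive the proof.

\paragraph{Squares.}
Suppose that voter $1$ is pivotal for $\{a,b\}$ and another voter exchanges a
different adjacent pair. The two exchanges span a square of four profiles.
Either voter $1$ remains pivotal, or a corner of the square is a
$2$-manipulation point. Hence, if manipulation points are rare, a pivotal voter
$1$ usually keeps the winner in $\{a,b\}$ even when all other voters redraw their
rankings subject to their order of $a$ and $b$.

\paragraph{A common endpoint.}
Let $a,b,c,d$ be distinct. Take a profile $X$ where voter $1$ is pivotal for
$\{a,b\}$ and a profile $Z$ where voter $2$ is pivotal for $\{c,d\}$. We lead
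both to the same profile $Y$, without moving voter $1$ on the way from $X$ or
voter $2$ on the way from $Z$. This requires two compatibility conditions, and
neutrality supplies them at no cost. The winner at $Y$ cannot lie in both
$\{a,b\}$ and $\{c,d\}$, so one of the two paths passes a manipulation point.

\medskip
In~\cite{IKM}, a place where three outcomes meet is handled by gathering the
alternatives into blocks and applying the Gibbard--Satterthwaite theorem. The
paths there also move the two distinguished voters, which calls for several
kinds of paths, a middle step on blocks of four alternatives, and a count of
preimages for each kind. The first observation removes the blocks and the appeal
to Gibbard--Satterthwaite. The second leaves one kind of path, and the counting
becomes a union bound.

\subsection{Organization of the paper}

Section~\ref{sec:setup} fixes notation and defines the paths.
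Theorem~\ref{thm:main} is proved in Sections~\ref{sec:boundaries},
\ref{sec:local} and~\ref{sec:paths}. Section~\ref{sec:pairs} derives
Corollary~\ref{cor:pairs}, and Section~\ref{sec:open} lists open problems.

\section{Setup and notation}\label{sec:setup}

Fix $f$ as in Theorem~\ref{thm:main}. We may assume that $\eps>0$, so $n\ge2$.
For $A\subseteq L_q^n$, write $\P(A)$ for its uniform measure. Let $M$ be the
set of $2$-manipulation points of $f$, and let $\mu=\P(M)$. Put $N=\binom q2$,
so that $N+1\le q^2/2$.

\paragraph{Pivotal voters.}
For distinct alternatives $a,b$, the \emph{swap} $\swap abi$ is the involution
of $L_q^n$ that exchanges $a$ and $b$ in coordinate $i$ if they are adjacent
there, and otherwise does nothing. Define
\[
  \Piv_i^{a,b}=\{x\in L_q^n : f(x)\ne f(\swap abi\,x)\}.
\]
By neutrality, every renaming $\pi$ satisfies
\begin{equation}\label{eq:rename}
  \pi\,\Piv_i^{a,b}=\Piv_i^{\pi(a),\pi(b)}.
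\end{equation}
In particular $p_i=\P(\Piv_i^{a,b})$ is the same for all pairs $\{a,b\}$.

\paragraph{Sorting paths.}
Two rankings \emph{agree} on $\{a,b\}$ if they put $a$ and $b$ in the same
order. For $u,v\in L_q$ define rankings $\gamma_t=\gamma_t(u,v)$, $0\le t\le N$,
starting from $\gamma_0=u$. If $\gamma_t=v$, let $\gamma_{t+1}=v$. Otherwise
$\gamma_t$ disagrees with $v$ on some pair that is adjacent in $\gamma_t$;
exchange the highest such pair to get $\gamma_{t+1}$.

\begin{lemma}\label{lem:sort}
  The path ends at $\gamma_N(u,v)=v$ and never exchanges a pair on which $u$ and
  $v$ agree. If $U,V\in L_q$ are independent and uniform, then $\gamma_t(U,V)$
  is uniform for every $t$.
\end{lemma}

\begin{proof}
  Each exchange corrects one of the at most $N$ pairs that disagree with $v$ and
  affects no other pair. This proves the first sentence. For the second, note
  that $\gamma_t(\pi u,\pi v)=\pi\gamma_t(u,v)$. So the law of $\gamma_t(U,V)$ is
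  invariant under all renamings, and these act transitively on $L_q$.
\end{proof}

\section{Large Boundaries}\label{sec:boundaries}

We first find two voters who are often pivotal.

\begin{lemma}\label{lem:large}
  The voters can be numbered so that $p_1\ge \dfrac{3}{nq^4}$ and
  $p_2\ge\dfrac{4\eps}{nq^4}$.
\end{lemma}

\begin{proof}
  Let $X$ be uniform, and let $X^S$ be obtained by redrawing the coordinates in
  $S\subseteq[n]$ uniformly and independently. Put
  $\Inf_i=\P(f(X)\ne f(X^{\{i\}}))$, and number the voters so that
  $\Inf_1\ge\dots\ge\Inf_n$. Redrawing one coordinate at a time shows that
  \[
    \P(f(X)\ne f(X^S))\le\sum_{i\in S}\Inf_i .
  \]
  For $S=[n]$ the left side is $1-1/q\ge3/4$, since neutrality makes $f(X)$
  uniform on $[q]$. For $S=[n]\setminus\{1\}$ it is at least $\eps$, since for
  any fixed values of the redrawn coordinates $f(X^S)$ is a function of $X_1$
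  alone. Hence $\Inf_1\ge3/(4n)$ and $\Inf_2\ge\eps/n$.

  Now go from $X$ to $X^{\{i\}}$ along the sorting path in coordinate $i$. If the
  winner changes, then one of the first $N$ profiles on the path lies in one of
  the $N$ sets $\Piv_i^{a,b}$. Each of these profiles is uniform by
  Lemma~\ref{lem:sort}. Therefore $\Inf_i\le N^2p_i\le q^4p_i/4$, and the lemma
  follows.
\end{proof}

\section{Manipulation Points on Edges and Squares}\label{sec:local}

\begin{lemma}[edges]\label{lem:edge}
  Let $x'=\swap abi\,x$ and suppose that $x,x'\notin M$. Then either
  $f(x)=f(x')$ or $\{f(x),f(x')\}=\{a,b\}$.
\end{lemma}

\begin{proof}
  Otherwise $f(x)$ and $f(x')$ are distinct, and $x_i$ and $x_i'$ put them in the
  same order. At the profile with the lower of the two winners, voter $i$ gains
  by making the swap. That profile is in $M$, a contradiction.
\end{proof}

\begin{lemma}[squares]\label{lem:square}
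  Let $\tau=\swap abi$ and $\sigma=\swap cdk$, where $k\ne i$ and
  $\{c,d\}\ne\{a,b\}$ (the pairs may overlap). Suppose that none of
  $x,\tau x,\sigma x,\tau\sigma x$ is in $M$. If $x\in\Piv_i^{a,b}$, then
  $\sigma x\in\Piv_i^{a,b}$.
\end{lemma}

\begin{proof}
  One of $a,b$ lies outside $\{c,d\}$; say $b$ does. By Lemma~\ref{lem:edge}, $b$
  wins at exactly one of $x$ and $\tau x$. By the same lemma, applying $\sigma$
  to either profile does not change whether $b$ wins. So $b$ wins at exactly one
  of $\sigma x$ and $\sigma\tau x=\tau\sigma x$.
\end{proof}

\section{Construction of Manipulation Paths}\label{sec:paths}

Write $x\sim_i^{a,b}y$ if $x_i=y_i$ and, for every voter $k$, the rankings $x_k$
and $y_k$ agree on $\{a,b\}$. This is an equivalence relation whose classes all
have the same size.

\begin{lemma}\label{lem:path}
  Let $(X,Y)$ be uniform among the pairs with $X\sim_i^{a,b}Y$. Then
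  \[
    \P\bigl(X\in\Piv_i^{a,b}\text{ and }f(Y)\notin\{a,b\}\bigr)\le 2nq^2\mu .
  \]
\end{lemma}

\begin{proof}
  Sort $X$ into $Y$ one voter at a time, through the profiles
  \[
    W^{k,t}=\bigl(Y_1,\dots,Y_{k-1},\gamma_t(X_k,Y_k),X_{k+1},\dots,X_n\bigr),
    \qquad k\ne i,\quad 0\le t\le N,
  \]
  in lexicographic order of $(k,t)$. By Lemma~\ref{lem:sort}, each step that
  changes the profile is a swap, by a voter other than $i$, of a pair other than
  $\{a,b\}$.

  Let $\tau=\swap abi$ and $M'=M\cup\tau M$, so $\P(M')\le2\mu$. Suppose that
  $X\in\Piv_i^{a,b}$ and the path avoids $M'$. Applying Lemma~\ref{lem:square} at
  each step gives $Y\in\Piv_i^{a,b}$, and then Lemma~\ref{lem:edge} gives
  $f(Y)\in\{a,b\}$. So it suffices to bound the probability that the path meets
  $M'$.

  The pairs $(X_1,Y_1),\dots,(X_n,Y_n)$ are independent and have uniform
  marginals. For $k\ne i$, the pair $(X_k,Y_k)$ consists of two independent
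  uniform rankings conditioned to agree on $\{a,b\}$, an event of probability
  $1/2$. Without this conditioning $W^{k,t}$ would be uniform, by
  Lemma~\ref{lem:sort}. Hence $\P(W^{k,t}\in M')\le2\P(M')\le4\mu$. A union bound
  over the $(n-1)(N+1)\le nq^2/2$ indices $(k,t)$ finishes the proof.
\end{proof}

We now give two such paths a common endpoint. Since $q\ge4$, we can fix four
distinct alternatives $a,b,c,d$.

\begin{lemma}\label{lem:meet}
  Let $(X,Y,Z)$ be uniform among the triples with
  $X\sim_1^{a,b}Y\sim_2^{c,d}Z$. Then
  \[
    \P\bigl(X\in\Piv_1^{a,b}\text{ and }Z\in\Piv_2^{c,d}\bigr)=p_1p_2 .
  \]
\end{lemma}

\begin{proof}
  A middle profile $y$ for a pair $(x,z)$ must have $y_1=x_1$ and $y_2=z_2$. So
  one can exist only if
  \[
    \text{(i) $x_1$ and $z_1$ agree on $\{c,d\}$,}\qquad
    \text{(ii) $x_2$ and $z_2$ agree on $\{a,b\}$.}
  \]
  If both hold there are exactly $(q!/4)^{n-2}$ middle profiles, since for each
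  $k\ge3$ we only prescribe how $y_k$ orders two disjoint pairs. Thus $(X,Z)$ is
  uniform among the pairs satisfying (i) and (ii).

  Interchanging the names $c$ and $d$ throughout $x$ reverses the truth of (i)
  and preserves that of (ii). Interchanging $a$ and $b$ throughout $z$ reverses
  (ii) and preserves (i). By~\eqref{eq:rename}, both operations map
  $\Piv_1^{a,b}\times\Piv_2^{c,d}$ bijectively to itself. So (i) and (ii) hold
  together for exactly a quarter of this set, as they do for a quarter of all
  pairs. Conditioning on them therefore leaves its probability $p_1p_2$
  unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Number the voters as in Lemma~\ref{lem:large}, and take $(X,Y,Z)$ as in
Lemma~\ref{lem:meet}. Since equivalence classes have constant size, $(X,Y)$ is
uniform among the pairs with $X\sim_1^{a,b}Y$, and $(Z,Y)$ is uniform among those
with $Z\sim_2^{c,d}Y$. The winner $f(Y)$ always lies outside at least one of
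$\{a,b\}$ and $\{c,d\}$. By Lemmas~\ref{lem:large}, \ref{lem:meet}
and~\ref{lem:path},
\begin{align*}
  \frac{12\eps}{n^2q^8}\le p_1p_2
  &=\P\bigl(X\in\Piv_1^{a,b},\ Z\in\Piv_2^{c,d}\bigr)\\
  &\le\P\bigl(X\in\Piv_1^{a,b},\ f(Y)\notin\{a,b\}\bigr)
     +\P\bigl(Z\in\Piv_2^{c,d},\ f(Y)\notin\{c,d\}\bigr)\\
  &\le 4nq^2\mu .
\end{align*}
Hence $\mu\ge3\eps/(n^3q^{10})$. \qed

\section{Manipulation Pairs}\label{sec:pairs}

The main theorem is now proved. To deduce Corollary~\ref{cor:pairs} we compare
two kinds of lies for a single voter.

\begin{lemma}\label{lem:one}
  Let $g\colon L_q\to[q]$ be arbitrary, and let $U,V\in L_q$ be independent and
  uniform. Let $E$ be the event that $(U,V)$ is a manipulation pair for $g$. Then
  the fraction of $2$-manipulation points of $g$ is at most $2q^2\P(E)$.
\end{lemma}

\begin{proof}
  Put $w_a=\P(g(V)=a)$ and $H=\{a:w_a\ge1/(2q)\}$, a nonempty set. Let $h(u)$ be
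  the member of $H$ ranked highest by $u$. If $g(U)\in H$ and $g(U)\ne h(U)$,
  then $E$ occurs whenever $g(V)=h(U)$. Hence
  \[
    \P(E,\ g(V)\in H)\ge\frac1{2q}\,\P\bigl(g(U)\in H,\ g(U)\ne h(U)\bigr).
  \]
  For $a\notin H$, the event that $U$ ranks $a$ first while $g(U)\ne a$ has
  probability at least $1/q-w_a\ge1/(2q)$. On this event $E$ occurs whenever
  $g(V)=a$. Summing over $a\notin H$,
  \[
    \P(E,\ g(V)\notin H)\ge\frac1{2q}\sum_{a\notin H}w_a
    =\frac1{2q}\,\P(g(U)\notin H).
  \]
  Adding the two bounds gives $\P(g(U)\ne h(U))\le2q\P(E)$.

  The function $h$ has no manipulation pair. So every $2$-manipulation point of
  $g$ either lies in $\{g\ne h\}$ or is one adjacent exchange away from that set.
  Each ranking has $q-1$ such neighbors, so the fraction of these points is at
  most $q\cdot2q\P(E)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
  At each point of $M$, at least one of the $n(q-1)$ adjacent exchanges is
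  profitable. So the probability in (a) is at least $\mu/(nq)$.

  Let $\rho$ be the probability in (b). Apply Lemma~\ref{lem:one} to the function
  of voter $i$ obtained from $f$ by fixing all other rankings. Averaging over
  those rankings and summing over $i$ gives $\mu\le2q^2n\rho$. Both claims now
  follow from Theorem~\ref{thm:main}.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item What is the right dependence on $n$ and $q$ in Theorem~\ref{thm:main}? For
  three alternatives and fixed $\eps$, a bound of order $1/n$ is
  known~\cite{FKKN}. The exponent of $\eps$ cannot be lowered while the other
  factors stay polynomial. Indeed, let $n\ge2$ and elect the first choice of
  voter $1$, except on the $q!$ renamings of one profile, where her second choice
  is elected. This function is neutral, its distance from the dictators is
  $\eps=(q!)^{1-n}$, and it has $\mu\le nq\eps$.
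\item Is there an equally short proof of the theorem of~\cite{MR}, which allows
  $q=3$ and does not assume neutrality? The lemmas of Section~\ref{sec:local}
  hold for every social choice function. Lemma~\ref{lem:meet}, however, uses both
  neutrality and the disjointness of the two pairs.
\end{itemize}

\end{document}
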